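\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\am{(\alpha_1-\beta_1)}
\def\bm{(\alpha_2-\beta_2)}
\def\amc{\am_{\pi^\pm}}
\def\bmc{\bm_{\pi^\pm}}
\def\lb{\bar l}
\def\ld{\bar l_\Delta}
\def\ch{\hat c}
\def\ep{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\begin{center}
{\large\bf PION POLARIZABILITIES\\ FROM SOFT-PION RELATIONS AT TWO LOOPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The polarizabilities of the pion describe its deformation by an electromagnetic
field. The differences of the electric and magnetic ones are the Taylor
coefficients of the non-Born Compton amplitude $M_{++}$,
\be
M_{++}(s=\mu^2,t)=\pi\mu\Big[2\am+\frac t6\bm\Big]+{\cal O}(t^2),
\ee
where $\mu$ is the pion mass. We quote dipole values in $10^{-4}\,{\rm fm}^3$ and
quadrupole values in $10^{-4}\,{\rm fm}^5$. We work in the isospin limit at the
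mass of the charged pion.

Fil'kov and Kashevarov \cite{fk} obtained $\amc=13.0^{+2.6}_{-1.9}$ from
$\gamma\gamma\to\pi^+\pi^-$, and COMPASS later measured $4.0\pm1.8$
\cite{compass}. Recent lattice results \cite{lat} have to be extrapolated in the
pion mass. The reference value is still the two-loop prediction $5.7\pm1.0$ of
chiral perturbation theory (ChPT) \cite{gis}. It contains twelve constants of
order $p^6$, which were estimated by resonance exchange.

At leading order, $\amc$ is fixed by the axial form factor $F_A$ of the decay
$\pi^+\to e^+\nu\gamma$ \cite{ter}. Through the Das--Mathur--Okubo (DMO) sum
rule \cite{dmo} it is also fixed by the charge radius and $\tau$ decay data
\cite{kart}. In the present work we extend both relations to two loops. The
suitable quantity is the linear extrapolation of (1) to $t=2\mu^2$, the analogue
of the Cheng--Dashen point \cite{cd}:
\be
P_\pi=\am_\pi+\frac{\mu^2}{6}\bm_\pi .
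\ee
Garc\'{\i}a-Mart\'{\i}n and Moussallam \cite{gm} noticed that $P_{\pi^0}$ contains
a single constant of order $p^6$. We show that, once $P_{\pi^\pm}-P_{\pi^0}$ is
expressed through measured quantities, the only constants left are two slopes of
the $\langle VAP\rangle$ correlator in the chiral limit. To our knowledge these
relations, Eqs.~(\ref{rel1}) and (\ref{rel2}), are new. They lead to
$\amc=4.8\pm0.5$.

We use the two-flavour Lagrangian and subtraction scheme of
Refs.~\cite{gl,bce}, with renormalization scale $\Lambda$, and write
\be
\xi=\frac{\mu^2}{16\pi^2F_\pi^2},\quad l=\ln\frac{\mu^2}{\Lambda^2},\quad
\lambda_i=\lb_i+l,\quad \ld=\lb_6-\lb_5,\quad \ch_i=3(16\pi^2)^2c_i^r .
\ee
The $\lb_i$ do not depend on $\Lambda$, and the $\lambda_i$ do not depend on
$\mu$. We also put
\be
P_{\pi^\pm}-P_{\pi^0}=U X,\qquad P_{\pi^0}=UY,\qquad
U=\frac{\alpha}{24\pi^2F_\pi^2\mu}.
\ee
Terms of order $\xi^2$ are omitted throughout. For numerical values we take
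$\mu=139.57$ MeV, $F_\pi=92.3$ MeV and $\Lambda=770$ MeV, so that $U=1.991$,
$\xi=0.01448$ and $l=-3.416$. In the terms proportional to $\xi$ we use, as in
Ref.~\cite{gis},
\be
\lb_1=-0.4(6),\quad \lb_2=4.3(1),\quad \lb_3=2.9(2.4),\quad \lb_4=4.4(2),\quad
\ld=3.0(3).
\label{lec}
\ee

\section{$\pi^0$ meson polarizabilities}

The two-loop polarizabilities of $\pi^0$ are given in Eqs.~(7.2)--(7.5) of
Ref.~\cite{gis0}. Their constants $a_1^r,a_2^r,b^r$ enter (2) as
$a_1^r+2a_2^r+4b^r=4096\pi^4c_{34}^r$, and one finds
\begin{align}
Y=\frac{11}{30}+\xi\Big\{&-l\ld-\frac{22}{45}\lb_1-\frac19\lb_2-\frac{19}{60}\lb_3
+\frac{11}{15}\lb_4-\frac43\ld\nonumber\\
&-\frac{2257}{720}+\frac{1309\pi^2}{3840}+8\ch_{34}^{\,em}\Big\}.
\label{Y}
\end{align}
The label $em$ indicates that the contact term of the isoscalar current is
included. That term is the same for all pions and drops out of $X$.

Tree-level matching to three flavours gives
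$c_{34}^{em}=\frac{10}9C_{61}+\frac83C_{62}$ for the dimensionless constants. A
sum rule \cite{dk} fixes $C_{61}^r=1.0(3)\times10^{-5}$, and
$C_{62}^r=0.0(2)\times10^{-5}$ is suppressed by the Zweig rule; we take both
numbers from Table~1 of Ref.~\cite{up}. We enlarge the resulting error from 0.6
to 0.8 to allow for kaon loops, so that $c_{34}^{em}=1.1(8)\times10^{-5}$. Then
\be
Y=0.490+8\xi\ch_{34}^{\,em}=0.585\pm0.07,\qquad P_{\pi^0}=1.16\pm0.14 .
\label{Yn}
\ee

\section{The $\pi^\pm$ polarizabilities and the decay $\pi^+\to e^+\nu\gamma$}

We form the combination (2) from Eqs.~(6.2)--(6.6) of Ref.~\cite{gis} and subtract
(\ref{Y}). The constants $c_{29},\dots,c_{33}$ and $c_{50}$ cancel, and
\be
X=\ld+\frac2{15}+\xi\Big\{2\ld\lb_4-2l(\lb_1-\lb_2+\ld)+\frac{25}3l+T+k_X-K+2\kappa\Big\},
\label{X}
\ee
where
\begin{align}
T&=-\frac1{18}\lb_1-\frac{49}{90}\lb_2-\frac{19}{60}\lb_3+\frac4{15}\lb_4+\frac13\ld,
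\qquad k_X=\frac{8903\pi^2}{7680}-\frac{199}{240}=10.612,\nonumber\\
K&=48\ch_6-16\ch_{34}+8\ch_{35}+16\ch_{46},\qquad
\kappa=16\ch_{47}+4\ch_{44}-2\ch_{51}.
\end{align}

Let $F_A$ be the axial form factor at zero invariant mass of the lepton pair. The
two-loop calculation of Bijnens and Talavera \cite{bt}, with one correction
explained below, gives
\begin{align}
A&\equiv\frac{48\pi^2F_\pi F_A}{\sqrt2\,\mu}\nonumber\\
&=\ld+\xi\Big\{\ld(\lb_4-3l)-2l(\lb_1-\lb_2)+\frac{20}3l+k_A-K+\kappa\Big\}.
\label{A}
\end{align}
The number $k_A$ follows from their Eqs.~(23) and (42) at $p\cdot q=\mu^2/2$:
\[
k_A=3\Big(\frac{13}6-\frac{307}{5400}\Big)+\frac32\Big(\frac19+\frac{1427}{16200}\Big)
-3\times0.0046=6.614 .
\]
The counterterm is $-3(16\pi^2)^2(r_{A1}+r_{A2}/2)=-K+\kappa$, where \cite{bce}
\[
r_{A1}=48c_6-16c_{34}+8c_{35}-8c_{44}+16c_{46}-16c_{47}+8c_{50},\quad
r_{A2}=8c_{44}-16c_{50}+4c_{51}.
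\]

The correction concerns the coefficient of $\ld$. We write the chiral field as the
$O(4)$ vector $(\sigma,\vec\pi/F)$ with $\sigma^2=1-\vec\pi^2/F^2$. Each pion
component has the renormalized tadpole $\langle\pi_i^2\rangle=F^2\xi l$. The $l_5$
vertex for this decay is proportional to $\sigma\pi_i/F$, and it receives three
factors:
\begin{itemize}
\item the tadpole in $\sigma\pi_i$ gives $1-\frac52\xi l$;
\item the interaction $(\vec\pi\cdot\partial\vec\pi)^2/2F^2$ gives
$\sqrt Z=1-\frac12\xi l$;
\item the decay constant gives $F_\pi/F=1+\xi\lb_4$.
\end{itemize}
Their product is $1+\xi(\lb_4-3l)$. Equations (20)--(23) of the arXiv version of
Ref.~\cite{bt} have the opposite sign in $\sqrt Z$, and hence $\lb_4-2l$. Our
coefficient equals $\lambda_4-4l$. Its pion logarithm agrees with that of the
three-flavour result \cite{ghw}, as displayed in Eq.~(4.3) of Ref.~\cite{up}. A
further check is made in Section~5.

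Subtracting (\ref{A}) from (\ref{X}) gives the first relation:
\be
\boxed{\;X=A+\frac2{15}+\xi\Big\{\frac53l+T+3.998+\kappa_1\Big\}\;}
\qquad \kappa_1=\kappa+\lambda_4\ld .
\label{rel1}
\ee
The combination $K$ has cancelled. So has the term $-2\xi l(\lb_1-\lb_2)=-0.46$,
which is the largest two-loop correction to $F_A$.

\section{Determination of the charged pion polarizabilities from the charge radius
and $\tau$ decays}

The two-loop charge radius \cite{bct}, with the counterterm
$r_{V1}=-16c_6-4c_{35}-8c_{53}$ \cite{bce}, can be written as
\begin{align}
R\equiv16\pi^2F_\pi^2\langle r^2\rangle={}&(\lb_6-1)(1+2\xi\lb_4)
+\xi\Big\{-2l(\lb_1-\lb_2)+\frac{19}6l\nonumber\\
&+\frac{13\pi^2}{12}-\frac{181}{48}-32\ch_6-8\ch_{35}-16\ch_{53}\Big\}.
\label{R}
\end{align}
We also need the DMO integral over the spin-one spectral functions,
\be
S\equiv48\pi^2(\Pi_V-\Pi_A)=-192\pi^2L_{10}^{\rm eff}.
\ee
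Here $\Pi_V$ is the coefficient of $-\frac14v_{\mu\nu}^2$ in the effective
Lagrangian for a transverse source $v^3_\mu$ at zero momentum, and $\Pi_A$ is
defined in the same way with $a_\mu^3$. The $\tau$ decay value of
$L_{10}^{\rm eff}$ also includes the spin-zero continuum, which is quadratic in the
quark mass and negligible here. The three-flavour correlators are known to two
loops \cite{abt}. We derive the two-flavour expression in closed form.

Let $d=4-2\ep$, and let $G(x)$ be the Euclidean pion propagator. In the scheme of
Ref.~\cite{bce},
\be
G_0\equiv G(0)=-\frac{\mu^2}{16\pi^2}\frac{g}{\ep(1-\ep)},\qquad
g=\exp\Big[-\ep(l+1)+\frac{\pi^2\ep^2}{12}+\dots\Big].
\ee
The bare couplings are $-192\pi^2l_5=\lambda_5-1/\ep$ and
$-96\pi^2l_6=\lambda_6-1/\ep$. Graphs with a pion pole are longitudinal, and the
vertices $l_1,l_2,l_4$ give no momentum-dependent transverse term. Four
contributions remain.

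\medskip
{\it (a) Pion loops in the vector channel.} One loop gives
$48\pi^2\Pi_V=1/\ep-l-1$. For a constant field strength, the two-loop vacuum graph
is $\mu^2(G_0^2-4G_0G_c)/8F^2$, where $G_c$ is the charged propagator at
coincident points (compare Ref.~\cite{as}). This is linear in $G_c$. Together with
$l_3$, it therefore only replaces the bare mass by the physical one.

\medskip
{\it (b) The vertices $l_5$ and $l_6$.} The $l_5$ term contributes
$4l_5\langle\pi_1^2+\pi_2^2\rangle/F^2$ to $\Pi_V$ and
$4l_5\langle\sigma^2+\pi_3^2/F^2\rangle$ to $\Pi_A$. After a partial integration,
$l_6$ replaces $2l_5$ by $2l_5-l_6$ in the first expression. Its tadpoles in the
axial channel vanish by the antisymmetry of $a_{\mu\nu}$. The total is
$-4l_5+(16l_5-4l_6)G_0/F^2$. Combined with (a), it contributes to $S$
\be
\lb_5-1+\xi\Big\{-\frac2{\ep^2}+\frac{2l-2\lambda_6+4\lambda_5}{\ep}
+l(2\lambda_6-4\lambda_5)-l^2-1-\frac{\pi^2}6\Big\}.
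\label{ab}
\ee

\medskip
{\it (c) The three-pion graph in the axial channel.} Up to a gradient, the cubic
part of the axial current is $-(\pi_1^2+\pi_2^2)\partial_\mu\pi_3/F$. For
polarization along $x_1$ and momentum along $x_2$, its correlator is
$-4G^2\partial_1^2G/F^2$. A partial integration turns this into
$8G(\partial_1G)^2/F^2$. The term quadratic in the momentum is therefore
\be
\Pi_A^{(c)}=\frac4{F^2}\int d^dx\,x_2^2\,G(\partial_1G)^2=\frac{4I^2_0}{F^2d(d+2)},
\qquad I_n^k=\int d^dx\,x^nG^{3-k}(\theta G)^k,
\ee
with $\theta=x\,d/dx$. From $\theta^2G=(2-d)\theta G+\mu^2x^2G$ and
$\int d^dx\,(\theta+d)f=0$ we get
\be
[n+d+k(2-d)]\,I^k_n+(3-k)\,I_n^{k+1}+k\mu^2I^{k-1}_{n+2}=0 .
\label{ibp}
\ee
As $n\to-2$, the $x^{2-d}$ singularity of $G$ produces a pole,
$(n+2)I_n^0\to3G_0^2/(d-2)$. The case $k=0$ of (\ref{ibp}) expresses $I^1_n$
through $I^0_n$. The cases $k=1,2,3$ then give in turn
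\begin{gather}
I^2_{-2}=\tfrac12(G_0^2-\mu^2I^0_0),\qquad
I^3_{-2}=\tfrac{d-2}2G_0^2+\tfrac{d+6}6\mu^2I_0^0,\nonumber\\
I^2_0=\frac{(d-2)^2}{3\mu^2}G_0^2+\frac{(d-2)(d+6)}9I^0_0 .
\end{gather}
For $\mu=1$ the last formula reproduces the elementary integrals $1/54$ at $d=1$
and $1/12\pi^2$ at $d=2$. The remaining vacuum integral is \cite{dt}
\be
I_0^0=\frac{\mu^2}{(16\pi^2)^2}\frac{g^2}{(1-\ep)(1-2\ep)}
\Big[-\frac3{2\ep^2}+C+{\cal O}(\ep)\Big],
\ee
with $C=2\sqrt3\,{\rm Cl}_2(\pi/3)=3.5159$. Hence
\begin{align}
-48\pi^2\Pi_A^{(c)}
&=\xi g^2\Big\{\frac{1+\ep}{\ep^2(1-2\ep)(1-\ep/2)(1-\ep/3)}-\frac{10}9C\Big\}\nonumber\\
&=\xi\Big\{\frac1{\ep^2}+\frac{11/6-2l}\ep+2l^2-\frac{11}3l+\frac{121}{36}
+\frac{\pi^2}6-\frac{10}9C\Big\}.
\label{c}
\end{align}

\medskip
{\it (d) Counterterms.} The operator $\langle\chi_+f_{+\mu\nu}f_+^{\mu\nu}\rangle$
adds $-16\mu^2c_{34}/F^2$ to $\Pi_V$. The operators
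$\langle\chi_+h_{\mu\nu}h^{\mu\nu}\rangle$ and
$\langle\chi_+f_{-\mu\nu}f_-^{\mu\nu}\rangle$ add $-16\mu^2(c_6+c_{46})/F^2$ to
$\Pi_A$.

\medskip
The nonlocal poles $l/\ep$ cancel between (\ref{ab}) and (\ref{c}), and (d)
absorbs the other poles. The result is
\be
S=\lb_5-1+\xi\Big\{l(2\lb_6-4\lb_5)-l^2-\frac{11}3l+\frac{85}{36}-\frac{10}9C
+16(\ch_6+\ch_{46}-\ch_{34})\Big\}.
\label{S}
\ee
For the DMO combination $D=R-S$, Eqs.~(\ref{R}) and (\ref{S}) give
\begin{align}
D=\ld+\xi\Big\{&2\lb_4(\lb_6-1)-2l(\lb_1-\lb_2+\lb_6-2\lb_5)\nonumber\\
&+l^2+\frac{41}6l+8.467-K-16\ch_{53}\Big\}.
\end{align}
The same combination $K$ appears as in (\ref{X}). Subtraction gives the second
relation:
\be
\boxed{\;X=D+\frac2{15}+\xi\Big\{l^2+2(l+1)\lb_4+\frac32l+T+2.145
+2\kappa_1-2\kappa_2\Big\}\;}
\label{rel2}
\ee
with $\kappa_2=\lambda_4\lambda_6-8\ch_{53}$.

The calculation also gives a relation for $\pi^0$ that has no constant of order
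$p^6$. By (a), (b) and (d), the vacuum polarization of the electromagnetic current
is $48\pi^2\Pi_V={\rm const}-l+\xi(2l\ld-16\ch^{\,em}_{34})$. Comparison with
(\ref{Y}) yields
\begin{align}
Y={}&-24\pi^2\mu^2\frac{d\Pi_V}{d\mu^2}-\frac2{15}\nonumber\\
&+\xi\Big\{-\frac{22}{45}\lb_1-\frac19\lb_2-\frac{19}{60}\lb_3+\frac{11}{15}\lb_4
-\frac13\ld+0.230\Big\}.
\label{rel3}
\end{align}
A lattice calculation of this derivative could replace the input used in
(\ref{Yn}).

\section{Check of the chiral logarithms}

Eliminating $\kappa_1$ between (\ref{rel1}) and (\ref{rel2}), we find
\be
X-2A+D=\frac2{15}+\xi\Big\{-l^2-2(l+1)\lb_4+\frac{11}6l+T+5.850+2\kappa_2\Big\}.
\ee
The left-hand side does not depend on $\Lambda$. This requires
\be
-\frac{d\kappa_2}{d\ln\Lambda^2}=\lambda_4-\frac{11}{12}.
\label{rg}
\ee
The logarithms of all four results (\ref{X}), (\ref{A}), (\ref{R}) and (\ref{S})
enter this equation. We now derive it without using any of them.

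Consider the pion form factor in the chiral limit at photon virtuality $s$, with
one pion replaced by the pseudoscalar density at $p^2=w$. The constant $\kappa_2$
occurs in the term of order $sw$. We set $F=\Lambda=1$. The massless bubble is
$J(s)=j(-s)^{-\ep}$ with $16\pi^2j=1/\ep+1+{\cal O}(\ep)$, and the one-loop form
factor is $\Phi=sJ(s)/[2(d-1)]$.

In the $P$-wave $\pi\pi$ amplitude, divided by its tree value $t-u$, the only loops
that depend on $w$ are the crossed bubbles. With $s+t+u=w$, the $t$-channel bubbles
of isospin $0,1,2$ are
\[
t(2t+w)J(t),\qquad \frac{t(s-u)}{2(d-1)}J(t),\qquad \frac{t(t-w)}2J(t).
\]
The crossing coefficients $\frac13,\frac12,-\frac56$ combine them into $b(t)-b(u)$,
where
\be
b(t)=\Big[\frac{t^2}4+\frac{3tw}4+\frac{t(2s+t-w)}{4(d-1)}\Big]J(t).
\ee
Put $t=-(s-w)y$ and average over $0<y<1$ with the weight $[y(1-y)]^{-\ep}$. The
$P$-wave projection $f=2(d-1)\langle(1-2y)\,b\rangle/(s-w)$ has the slope
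\be
\frac{\partial f}{\partial w}\Big|_{w=0}=js^{-\ep}\,\frac d3\,
\frac{6-6\ep+\ep^2}{4-3\ep}\,\frac{\Gamma(2-2\ep)^2}{\Gamma(3-3\ep)\Gamma(1-\ep)}
=js^{-\ep}\Big(1-\frac\ep4+\dots\Big).
\ee
The corresponding two-loop term of the form factor has the imaginary part
$f\,{\rm Im}\,\Phi$ and scales as $sw(-s)^{-2\ep}$. It therefore equals
$w\Phi J(s)(1-\ep/4+\dots)/(2\cos\pi\ep)$.

We add the $c_{53}$ term and $l_4w(\Phi-l_6s)$, where
$16\pi^2l_4=\lambda_4-1/\ep$. With $L=\ln(-s/\Lambda^2)$, the poles $L/\ep$ cancel
and the finite part is
\be
\frac{sw}{(16\pi^2)^2}\Big[\frac{L^2}{12}-\frac L8-\frac{\lambda_4L}6
+\frac{5\lambda_4}{18}+\frac{\kappa_2}6+{\rm const}\Big].
\ee
The independence of this expression of $\Lambda$ is exactly Eq.~(\ref{rg}). With
the uncorrected coefficient in (\ref{A}), the right-hand side of (\ref{rg}) would
contain an extra $\ld$ and the check would fail.

\section{Values of the charged pion polarizabilities}

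The constants $\kappa_1$ and $\kappa_2$ belong to the $\langle VAP\rangle$
correlator in the chiral limit. At zero virtualities of the two currents, the pion
pole residues of its two form factors are proportional to
\[
L_9+L_{10}+(C_{78}+4C_{82}-\tfrac12C_{88})\,w\qquad{\rm and}\qquad L_9-2C_{90}\,w ,
\]
see Eq.~(6) of Ref.~\cite{vap}. The operators $78,82,88,90$ correspond to the
two-flavour operators $44,47,51,53$. In the two-flavour basis the pion pole also
carries the factor $1+l_4w/F^2$, which accounts for the products with $\lambda_4$
in $\kappa_{1,2}$. Thus $\xi\kappa_1$ and $\xi\kappa_2$ are $192\pi^2\mu^2$ times
the two slopes in $w$.

This correlator has no scalar or tensor poles. Its resonance representation has
been matched to the operator product expansion, and Eq.~(37) of Ref.~\cite{vap}
gives
\begin{align}
\xi\kappa_1&=-24\pi^2F_\pi^2\mu^2\,\frac{M_V^2+M_A^2+M_P^2}{M_V^2M_A^2M_P^2}=-0.097,
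\nonumber\\
\xi\kappa_2&=-\frac{48\pi^2F_\pi^2\mu^2}{M_V^2M_P^2}=-0.077
\label{kap}
\end{align}
for $M_V=0.775$, $M_A=1.23$ and $M_P=1.3$ GeV. These are model estimates, and we
assign them independent errors of 100\%. This range covers the solution without a
pseudoscalar resonance \cite{kn}, which gives $-0.043$ and $0$. It also covers a
variation of $\Lambda$ between 0.5 and 1 GeV.

The PIBETA data \cite{pibeta} determine $F_A=0.03853-1.0286F_V\pm0.00014$. We take
$F_V=0.0265(6)$, which spans the value $0.0259$ used in Ref.~\cite{pibeta} and the
anomaly prediction $0.0271$. We add 1\% of $F_V+F_A$ to the error for isospin
breaking and radiative effects. Then $A=2.50\pm0.16$.

The radius $\langle r^2\rangle=0.429(4)\,{\rm fm}^2$ \cite{chs} gives $R=14.82(14)$,
and $L_{10}^{\rm eff}=-6.482(64)\times10^{-3}$ \cite{boito} gives $S=12.28(12)$.
With a further 1\% of $R$ for isospin breaking and radiative effects,
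$D=2.54\pm0.24$.

Equation (\ref{lec}) gives $T=-1.06$, and the two relations become
\begin{align}
X&=A+0.093+\xi\kappa_1=2.49\pm0.19,\nonumber\\
X&=D-0.064+2\xi(\kappa_1-\kappa_2)=2.44\pm0.34 .
\end{align}
These determinations rest on different experiments and agree well. Taking account
of the common $\kappa_1$, the average of smallest variance has weights 0.85 and
0.15 and equals $X=2.48\pm0.18$.

The terms of order $p^6$ in (\ref{rel1}) and (\ref{Y}) contribute $-0.27$ and
$+0.43$ to $P_{\pi^\pm}$. For the omitted orders we allow $\pm0.2$, about half of
the larger term. With the errors of Table~1 we obtain
\be
\amc+\frac{\mu^2}6\bmc=6.11\pm0.44 .
\label{P}
\ee

\begin{table}[h]
\caption{Errors of $P_{\pi^\pm}$.}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$A$ and $D$ & $\kappa_1,\kappa_2$ & $c_{34}^{em}$ & $\lb_i$ & higher orders & total\\ \hline
0.29 & 0.23 & 0.14 & 0.05 & 0.20 & 0.44\\ \hline
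\end{tabular}
\end{table}

The quadrupole term has the small coefficient $\mu^2/6=0.0834\,{\rm fm}^{-2}$. The
Roy--Steiner sum rule value $\bmc=15.3\pm3.7$ \cite{hps} makes it $1.28\pm0.31$,
and so
\be
\amc=4.83\pm0.54 .
\label{res}
\ee
That sum rule uses chiral values of other polarizabilities as input. The two-loop
value $\bmc=16.2$ \cite{gis} would change (\ref{res}) by $-0.08$, and even
$\bmc=25.0$ \cite{fk} would change it by only $-0.8$. Equation (\ref{P}) does not
depend on this choice.

\section{Discussion}

Table~2 compares (\ref{res}) with earlier determinations.

\begin{table}[h]
\caption{Values of $\amc$. The COMPASS and PIBETA entries assume
$\alpha_1=-\beta_1$.}
\centering
\begin{tabular}{|l|c|}\hline
Method & $\amc$\\ \hline
$\gamma p\to\gamma\pi^+n$, MAMI \cite{mami} & $11.6\pm1.5\pm3.0\pm0.5$\\
$\gamma\gamma\to\pi^+\pi^-$, dispersive fit \cite{fk} & $13.0^{+2.6}_{-1.9}$\\
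$\pi^-{\rm Ni}\to\gamma\pi^-{\rm Ni}$, COMPASS \cite{compass} & $4.0\pm1.2\pm1.4$\\
PIBETA, leading-order relation \cite{pibeta} & $5.6\pm0.2$ (no theory error)\\
ChPT to two loops \cite{gis} & $5.7\pm1.0$\\ \hline
Present work & $4.8\pm0.5$\\ \hline
\end{tabular}
\end{table}

Our error is almost a factor of two smaller than that of Ref.~\cite{gis}, although
it includes an allowance for higher orders. The smaller error quoted by PIBETA
contains no estimate of the chiral corrections.

Most of the shift from 5.7 to 4.8 has a definite origin. Reference \cite{gis} took
$\ld=3.0$ from Ref.~\cite{bt}, where it was extracted with the sign discussed in
Section~3 and with different $\lb_1$ and $\lb_2$. For the same $F_A=0.0116$ and
$K=\kappa=0$, Eq.~(\ref{A}) with the $\lb_i$ of (\ref{lec}) gives $\ld=2.7$. This
alone lowers $\amc$ by 0.7. Relation (\ref{rel1}) avoids the intermediate step
through $\ld$.

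The fit of Ref.~\cite{fk} corresponds to $P_{\pi^\pm}=15.1^{+2.6}_{-1.9}$, which is
4.6 standard deviations above (\ref{P}). To reproduce it one would need
$\xi\kappa_1\simeq4.4$, a correction nearly twice as large as the leading term $A$.
It was suggested in Ref.~\cite{fk} that ChPT misses the $\sigma$ meson. However,
the exchange of any isoscalar in the $t$ channel cancels in
$P_{\pi^\pm}-P_{\pi^0}$. The fits of Ref.~\cite{fk} give $13.4\pm2.9$ for this
difference, whereas we find $4.9\pm0.4$. The $\sigma$ meson cannot remove this
disagreement.

Relations (\ref{rel1}), (\ref{rel2}) and (\ref{rel3}) are complete at order $p^6$,
but the numerical result is not free of model input. It uses (\ref{kap}) and the
matching for $c_{34}^{em}$, and the errors assigned to these and to higher orders
are estimates, not bounds. The check of Section~5 does not test the constant $k_A$,
which we took from Ref.~\cite{bt}; a change of $k_A$ by one unit would move
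(\ref{res}) by less than 0.03. We have not improved the quadrupole polarizability
itself.

\section{Summary}

1. The soft-pion relations that connect the pion polarizabilities with $F_A$ and
with the DMO sum rule have been extended to two loops. The constants of order $p^6$
enter them only through two slopes of the $\langle VAP\rangle$ correlator.

2. The two-flavour DMO integral has been calculated to two loops, and a sign in the
two-loop expression for $F_A$ has been corrected. The logarithms have been
confirmed by an independent calculation.

3. The combination $P_{\pi^0}$ is determined by the quark-mass derivative of the
hadronic vacuum polarization, with no constant of order $p^6$.

4. We find $\amc+\frac{\mu^2}6\bmc=6.1\pm0.4$ and $\amc=4.8\pm0.5$. This agrees with
COMPASS and is incompatible with the dispersive fit of Ref.~\cite{fk}.

\end{document}
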